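# Supermultiplicativity of $p$-deficiency by counting cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barnea and Schlage-Puchta proved that $\operatorname{def}_p\Delta\ge(\Gamma:\Delta)\operatorname{def}_p\Gamma$ for every normal subgroup $\Delta$ of finite index in a finitely generated group $\Gamma$. We give a short direct proof. It uses Schreier's index formula and the fact that the cycle lengths of a permutation of $n$ points add up to $n$. It does not use normality, so it also answers their question whether positive $p$-deficiency passes to all subgroups of finite index.

## 1. Introduction

Fix a prime $p$. The *weight* of a non-trivial element $r$ of a free group $F$ is
$$\operatorname{wt}_F(r)=1/q,$$
where $q$ is the largest power of $p$ such that $r$ is a $q$-th power in $F$. For a presentation with a finite generating set $X$ and a possibly infinite set $R$ of non-trivial relators, put
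$$\operatorname{def}_p\langle X\mid R\rangle=|X|-1-\sum_{r\in R}\operatorname{wt}_{F(X)}(r).$$
The value $-\infty$ is allowed. The *$p$-deficiency* $\operatorname{def}_p\Gamma$ of a finitely generated group $\Gamma$ is the supremum of this quantity over all such presentations of $\Gamma$.

### Previous results

Schlage-Puchta [8] introduced this invariant and proved
$$\operatorname{def}_p\Delta\ge(\Gamma:\Delta)\operatorname{def}_p\Gamma$$
for normal subgroups of index $p$, and hence for subnormal subgroups of $p$-power index. His proof includes a simplification due to Abért. Button and Thillaisundaram [2, §2] explain the same case by explicit Reidemeister–Schreier rewriting.

The Super Multiplicity Theorem of Barnea and Schlage-Puchta [1] extends the inequality to all normal subgroups of finite index, and hence to subnormal ones. Their proof, which uses centralisers, is the simplest earlier proof of that theorem known to me. Later work such as [10] quotes it, again for normal subgroups. Problem 1 of [1] asks whether $\operatorname{def}_p\Gamma>0$ implies $\operatorname{def}_p\Delta>0$ for an arbitrary subgroup $\Delta$ of finite index.

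### What is new

We give a simpler proof of the whole Super Multiplicity Theorem, with the word "normal" deleted from its statement.

**Theorem.** *Let $\Gamma$ be a finitely generated group and let $\Delta$ be any subgroup of finite index $n$. Then*
$$\operatorname{def}_p\Delta\ \ge\ n\operatorname{def}_p\Gamma .$$
*In particular, if $\operatorname{def}_p\Gamma$ is non-negative (positive), then so is $\operatorname{def}_p\Delta$, and $\Delta$ has a non-trivial pro-$p$ completion.*

So Problem 1 of [1] has a positive answer. I have not found the case of non-subnormal subgroups in the literature.

The only result we quote is the textbook Nielsen–Schreier theorem with its index formula, which the earlier proofs also use [3, Ch. I, §3]: *a subgroup of finite index $n$ in the free group on a finite set $X$ is free on a set $Y$ with $|Y|-1=n(|X|-1)$.*

## 2. Proof

Take a presentation $\Gamma=\langle X\mid R\rangle=F/N$, where $F=F(X)$. Write $\Delta=H/N$, so that $(F:H)=n$.

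Let $r\in R$, and write $r=w^q$ with $1/q=\operatorname{wt}_F(r)$. Right multiplication by $w$ permutes the $n$ right cosets of $H$. From each cycle of this permutation, fixed points included, choose one coset $Ht$ with a representative $t$, and take the relator $trt^{-1}$. Let $S\subseteq N$ be the set of relators obtained in this way from all $r\in R$.

*The set $S$ generates $N$ as a normal subgroup of $H$.* Given $r=w^q$ as above, every $f\in F$ can be written as $f=htw^i$, with $h\in H$ and $t$ one of the chosen representatives. Since $w$ commutes with $r$,
$$frf^{-1}=h\,(trt^{-1})\,h^{-1},$$
and the elements $frf^{-1}$ generate $N$.

*The relators obtained from $r$ have total weight at most $n/q$ in $H$.* Suppose the cycle through $Ht$ has length $\ell$. This means that $tw^it^{-1}\in H$ exactly when $\ell$ divides $i$. Since $tw^qt^{-1}\in N\le H$, the length $\ell$ divides $q$. So $q/\ell$ is a power of $p$, and
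$$trt^{-1}=(tw^{\ell}t^{-1})^{q/\ell}$$
has weight at most $\ell/q$ in $H$. The cycle lengths add up to $n$, which proves the claim.

Hence $\Delta=\langle Y\mid S\rangle$ for a free basis $Y$ of $H$, and
$$\operatorname{def}_p\Delta\ \ge\ |Y|-1-\sum_{s\in S}\operatorname{wt}_H(s)\ \ge\ n(|X|-1)-n\sum_{r\in R}\operatorname{wt}_F(r)\ =\ n\operatorname{def}_p\langle X\mid R\rangle .$$
Taking the supremum over presentations of $\Gamma$ gives the inequality and the assertions about signs.

The last assertion follows by the usual count from [8]. If $\operatorname{def}_p\Delta\ge0$, then $\Delta$ has a presentation of $p$-deficiency greater than $-1$, say on $d$ generators. Its relators have total weight less than $d$, so fewer than $d$ of them are not $p$-th powers. The homomorphisms $\Delta\to\mathbb Z/p\mathbb Z$ are therefore the solutions of fewer than $d$ homogeneous linear equations in $d$ unknowns over $\mathbb F_p$. There is a non-zero solution, so $\Delta$ maps onto $\mathbb Z/p\mathbb Z$. ∎

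## 3. Comparison with the earlier proofs

Nothing in this section is needed for the theorem.

### What has been removed

Both our proof and that of [1, §2] finish with Schreier's formula. They differ in how they treat a relator $r$. In our notation, with $H$ normal, the proof in [1] has four steps.

1. It introduces the centraliser index $k=(C_F(r):C_H(r))$. Using the second isomorphism theorem and two nested transversals, it splits the $F$-conjugacy class of $r$ into $n/k$ classes under $H$.
2. By a greatest common divisor argument in the quotient $C_F(r)/C_H(r)$, it shows that the weight grows by a factor of at most $k_p$, the largest power of $p$ dividing $k$.
3. It combines these facts with $k_p\le k$ to bound an auxiliary invariant, the $p$-size of $N$.
4. It converts the bound on $p$-size into a bound on $p$-deficiency.

We use the root $w$ in place of the centraliser. Its cycle lengths automatically divide $q$, so there is no part prime to $p$ to keep track of. We also never count the new relators. Each cycle contributes at most its length divided by $q$, so only the sum of the lengths matters. The centralisers, the quotient group, the index computation and the auxiliary invariant all disappear, and normality is no longer used anywhere.

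The argument is also more direct than the proof of the special case in [8], which needs two lemmas, a case distinction, and then an induction to reach $p$-power index.

### A non-normal example

Take $p=2$ and the presentation $\Gamma=\langle a,b,c\mid a^2,b^2,c^2\rangle$, which has $2$-deficiency $\frac12$. Map $a,b,c$ to the three transpositions in $S_3$, and let $\Delta$ be a point stabiliser. It has index $3$ and is not subnormal.

Each generator has one fixed point and one $2$-cycle. So each relator yields two relators, of weights at most $\frac12$ and $1$. Since $H$ has rank $7$,
$$\operatorname{def}_2\Delta\ge 7-1-3\left(\tfrac12+1\right)=\tfrac32 .$$
Here the conjugacy class of $a^2$ splits into two $H$-classes, and $2$ does not divide the index. Thus step 1 above is false in this example, while the count by cycle lengths is unaffected.

### Roots of order prime to $p$

In [1, §4] the centralisers are also used to obtain an extra saving when a relator is a proper power with exponent prime to $p$. Cycles detect this saving too.

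Suppose $r=u^{qm}$, where $\operatorname{wt}_F(r)=1/q$ and $p\nmid m$. Use the cycles of $u$ in place of those of $w$. A cycle of length $\ell$ has $\ell\mid qm$ and gives a relator that is a $(qm/\ell)$-th power in $H$. Its weight is at most $\ell_p/q$, where $\ell_p$ is the largest power of $p$ dividing $\ell$. So each such cycle improves the bound $n\operatorname{def}_p\langle X\mid R\rangle$ by $(\ell-\ell_p)/q$.

### Origins of the ingredients

Discarding conjugates of a power relator that differ by powers of its root is a known device. For normal subgroups it appears in Olshanskii–Osin [4, Lemma 2.3] and in Osin's estimates of ordinary deficiency ([5, Lemma 2.3] and [6]). The rule that a cycle of length $\ell$ turns an exponent $q$ into $q/\ell$ is familiar from Singerman's description of subgroups of Fuchsian groups [9], which is used in [1, §6]. The resulting count is the one that makes the orbifold Euler characteristic multiplicative under coverings; see [7, §2]. The contribution of this note is the observation that this count, applied to an arbitrary presentation, proves the whole theorem.
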